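# Pair production of massive charged vector bosons at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first radiative correction to the Euler–Heisenberg Lagrangian of a massive charged spin-1 particle and to its pair production rate. We work in the Georgi–Glashow model, the simplest renormalizable theory in which such a particle interacts with a photon. The two-loop Lagrangian is obtained as a finite proper-time integral, renormalized on shell, for arbitrary constant fields and Higgs mass. For a self-dual field and a light Higgs boson it reduces to a closed expression in the digamma function.

We then extract the imaginary part. In a weak electric field the one-loop rate is multiplied by $1+\pi\alpha$, as for spin 0 and spin ½, and we also determine the leading logarithmic correction to this factor. A parallel magnetic field produces a further term of order $\alpha$, which is controlled by the anomalous magnetic moment of the vector boson and depends on the Higgs mass.

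## 1 Introduction

A constant electric field makes the vacuum of a charged field unstable, at a rate fixed by the imaginary part of the effective Lagrangian [1]. For spin 0 and spin ½, this Lagrangian has been known at two loops since the work of Ritus [2], later revisited with worldline methods [3]. In weak fields, photon exchange multiplies the rate by $1+\pi\alpha$ [4, 5]. For self-dual fields, Dunne and Schubert found the two-loop Lagrangians in closed form [6].

For spin 1, the one-loop Lagrangian is due to Vanyashin and Terent'ev [7]. Bastianelli, Fecit and Miccichè recently derived it from a first-quantized spinning particle, together with the production rate, which is three times the scalar one [8]. The closest two-loop results concern other theories. Pure Yang–Mills theory in a constant abelian background was studied with an infrared regulator in [9, 10], and supersymmetric Coulomb branches were studied, for instance, in [11]. To our knowledge, neither the renormalized two-loop counterpart of the Vanyashin–Terent'ev Lagrangian nor the correction to their rate has been computed.

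The model of [8] cannot simply be taken to the next order. Its BRST charge is nilpotent only for on-shell backgrounds, whereas an internal photon is off shell. Moreover, the electrodynamics of a Proca field alone is not renormalizable. We therefore embed the particle in the Georgi–Glashow model [12], which adds a quartic self-coupling and one neutral scalar. The one-loop Lagrangian is unchanged, and the next order becomes well defined.

Our main results are the two-loop Lagrangian (3.13), its self-dual form (3.18), and the imaginary part (4.9). For a weak electric field the last of these gives

$$
\mathcal P_{\rm pair}=\frac{3(eE)^2}{8\pi^3}\,e^{-\pi m^2/eE}\left[1+\pi\alpha-\frac{4\alpha}{3}\,\frac{eE}{m^2}\ln\frac{m^2}{eE}+O\Big(\frac{\alpha\, eE}{m^2}\Big)\right],\tag{1.1}
$$

up to higher exponentials. Here $m$ is the physical mass of the vector boson.

Section 2 introduces the model and recovers the one-loop result. In Section 3 we compute and renormalize the two-loop Lagrangian. Section 4 treats pair production, and Section 5 contains our conclusions. The worldline integrals are evaluated in Appendix A.

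## 2 Charged vector bosons and their self-interactions

### 2.1 Action and gauge fixing

We work in $d=4-2\epsilon$ Euclidean dimensions. The adjoint Higgs field is treated as an extra component of the $SU(2)$ gauge field, so that $I=(\mu,5)$ and $\partial_5=0$. The charged components are $W_I$, and the neutral ones are

$$
\mathbf A_\mu=A_\mu+b_\mu,\qquad \mathbf A_5=v+h .
$$

Here $A_\mu$ is the background, with constant field strength $F_{\mu\nu}$, while $b_\mu$ and $h$ are the quantum photon and Higgs fields. With $\mathbf D_I=\partial_I-ie\mathbf A_I$, the Lagrangian is

$$
\begin{aligned}
L&=\tfrac14\big(\mathbf F_{IJ}+ie\bar W_IW_J-ie\bar W_JW_I\big)^2+\tfrac12|\mathbf D_IW_J-\mathbf D_JW_I|^2+V,\\
V&=\tfrac18e^2r\,\big(2vh+h^2+2|W_5|^2\big)^2 .
\end{aligned}\tag{2.1}
$$

The vector mass is $m=ev$, the Higgs mass is $M=\sqrt r\,m$ with $r>0$, and $\alpha=e^2/4\pi$. The gauge transformations are

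$$
\delta W_I=\mathbf D_I\theta+ie\theta_0W_I,\qquad \delta\mathbf A_I=\partial_I\theta_0-ie(W_I\bar\theta-\bar W_I\theta).
$$

Following Fujikawa [13], we choose the nonlinear gauge function $\Phi=\mathbf D_IW_I$ and add $|\Phi|^2+\frac12(\partial\cdot b)^2$ to (2.1). This gives

$$
\begin{aligned}
L={}&\tfrac14F_{\mu\nu}^2+\tfrac12(\partial_\mu b_\nu)^2+\tfrac12(\partial_\mu h)^2+\bar W_I\big(-\mathbf D^2\delta_{IJ}+2ie\mathbf F_{IJ}\big)W_J\\
&+\tfrac12e^2\big[(\bar W\cdot W)^2-|W\cdot W|^2\big]+V .
\end{aligned}\tag{2.2}
$$

The Faddeev–Popov operator is read off from

$$
\begin{aligned}
\delta\Phi&=\mathbf D^2\theta+ie\theta_0\Phi+e^2(\bar W\cdot W\,\theta-W\cdot W\,\bar\theta),\\
\delta(\partial\cdot b)&=\partial^2\theta_0-ie\,\partial_\mu(W_\mu\bar\theta-\bar W_\mu\theta).
\end{aligned}\tag{2.3}
$$

The effective Lagrangian is the sum of connected vacuum diagrams, including Higgs tadpoles. The background solves the classical equations, so this sum does not depend on the gauge. As usual, it is taken to be irreducible with respect to photon lines. We comment on the reducible diagram at the end of Section 4.

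### 2.2 Worldline propagators and the one-loop Lagrangian

Let $f_{\mu\nu}=[D_\mu,D_\nu]=-ieF_{\mu\nu}$, a matrix with eigenvalues $\pm\omega_1,\pm\omega_2$. The field $W_5$ and the charged ghosts propagate with the inverse of $-D^2+m^2$. The field $W_\mu$ propagates with the inverse of $-D^2+m^2-2f$, which is twice the worldline Hamiltonian of [8] on one-oscillator states.

The path integral on a line of proper time $T$ gives, up to the Schwinger phase,

$$
K(x,y;T)=k(T)\,e^{-\frac14u\cdot f\coth(fT)\,u},\qquad k(T)=(4\pi)^{-d/2}\det{}^{-1/2}s(T),\tag{2.4}
$$

where $u=x-y$ and $s(T)=\sinh(fT)/f$. A vector line carries the additional factor $e^{2fT}$. We define

$$
C(T)=\cosh2fT,\qquad \chi(T)=\operatorname{tr}C(T)-1,
$$

and the one-loop integrals

$$
(S,\;G,\;\Theta,\;\Pi)=\int_0^\infty dT\,e^{-m^2T}k(T)\,\big(1,\;e^{2fT},\;\chi,\;\chi'\big).\tag{2.5}
$$

They satisfy $\Theta=\operatorname{tr}G-S$ and $\Pi=2\operatorname{tr}fG$. We assume $m^2>|\omega_1-\omega_2|$, so that the integrals converge at large $T$.

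Adding the loops of $W_\mu$, $W_5$ and the two ghosts gives

$$
\mathcal L^{(1)}=-\int_0^\infty\frac{dT}{T}\,e^{-m^2T}k(T)\chi(T).\tag{2.6}
$$

This is the result of [7, 8]. Note that $\partial\mathcal L^{(1)}/\partial m^2=\Theta$. Similarly, rescaling the Pauli coupling by $1+a$ changes $\mathcal L^{(1)}$ by $-a\Pi$ at first order.

## 3 Two-loop effective action in electromagnetic background

### 3.1 The bare Lagrangian

We first collect the diagrams that factorize into one-loop integrals. Let $\Delta$ be the Higgs propagator at coincident points; the corresponding photon integral vanishes. In units of $e^2$, the contributions are:

| Diagram | Value |
|---|---|
| Quartic gauge vertex | $\frac12\big[(\Theta+2S)^2-S^2+\operatorname{tr}G^2-2\operatorname{tr}GG^T\big]$ |
| Charged ghost with a $\bar W\cdot W$ vertex | $2S(\Theta+2S)$ |
| Neutral ghost exchange (Appendix A) | $-S^2$ |
| Quartic $W_5$ vertex | $rS^2$ |
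| Higgs seagull | $(\Theta+\frac12rS)\Delta$ |
| Two Higgs tadpoles | $-\frac1{2r}(2\Theta+rS+\frac32r\Delta)^2$ |

Dropping a constant, their sum is

$$
\mathcal L_{\rm loc}=e^2\Big[\Big(\frac12-\frac2r\Big)\Theta^2+2\Theta S+\frac{9+r}{2}S^2+\frac12\operatorname{tr}G^2-\operatorname{tr}GG^T-(2\Theta+rS)\Delta\Big].\tag{3.1}
$$

The remaining diagrams have two charged lines, of lengths $T_1$ and $T_2$, and a photon or Higgs line of length $\sigma$. Put $T=T_1+T_2$, $s_a=s(T_a)$, $C_a=C(T_a)$ and

$$
\mathcal N=s_1s_2+\sigma s(T).
$$

This denominator is the one found for Yang–Mills theory in [9]. The calculation in Appendix A gives

$$
\mathcal L^{(2)}_{\rm bare}=\mathcal L_{\rm loc}+e^2\int_0^\infty dT_1\,dT_2\,d\sigma\;\Omega,\qquad
\Omega=\frac{e^{-m^2T}}{(4\pi)^d}\det{}^{-1/2}\mathcal N\,\big(\mathcal B_\gamma+e^{-M^2\sigma}\mathcal B_h\big),\tag{3.2}
$$

where

$$
\begin{aligned}
\mathcal B_\gamma=\operatorname{tr}\frac1{\mathcal N}\Big\{&-\chi(T)\Big[\sigma\cosh f(T_1-T_2)+\frac14s(T)\Big]+4fs_1s_2\sinh2fT\\
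&+s(T)\big[2C(T_1-T_2)-C_1\operatorname{tr}C_2-C_2\operatorname{tr}C_1\big]\Big\},\\[1mm]
\mathcal B_h=-m^2\Big[&2\chi(T)+2r+\frac{r^2}2\Big]-\operatorname{tr}\frac{s(T)(C_1+C_2)}{\mathcal N}.
\end{aligned}\tag{3.3}
$$

### 3.2 Renormalization

We denote by $[X]_4$ the quantity $X$ with its Taylor terms of order $f^0$ and $f^2$ removed. This subtraction renormalizes the vacuum energy and defines the on-shell charge, with $eF$ held fixed. It also removes the divergences at $T_1,T_2\to0$, because $f$ enters $\Omega$ only through the products $fT_a$.

What remains is the divergence at $T_1,\sigma\to0$ and its mirror image. To isolate it, we use the variables familiar from the mass operator,

$$
T_1=x\rho,\qquad\sigma=(1-x)\rho,\qquad T_2=\tau-x(1-x)\rho,\qquad T=\tau+x^2\rho .
$$

For small $\rho$ one has $\mathcal N=\rho\,s(\tau)[1+O(\rho^2)]$. Up to terms of order $\rho$,

$$
\frac{s(T)}{\mathcal N}=\frac1\rho+x^2f\coth f\tau,\qquad\frac{\sigma\cosh f(T_1-T_2)}{\mathcal N}=(1-x)f\coth f\tau,\qquad\frac{s_1s_2}{\mathcal N}=x .
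$$

Set $c=\operatorname{tr}f\coth f\tau=-2k'/k$, and note that $\operatorname{tr}[f\coth(f\tau)\,C(\tau)]=c+\chi'/2$. Expanding (3.3) then leads to

$$
\Omega_0=\frac{k(\tau)\,e^{-m^2T}}{(4\pi\rho)^{d/2}}\big(\mathcal B^0_\gamma+e^{-M^2\sigma}\mathcal B_h^0\big),\tag{3.4}
$$

with $\chi=\chi(\tau)$ and

$$
\begin{aligned}
\mathcal B_\gamma^0={}&\frac{(2-\frac94d)\chi+2(1-d)}{\rho}-c\Big[\Big(1-x+\frac54x^2\Big)\chi+(d-1)x^2\Big]\\
&+\chi'\Big[2(d-1)x+\Big(3-\frac{11}4d\Big)x^2\Big]-\rho x^2\Big(1-2x+\frac54x^2\Big)(c\chi'-2\chi''),\\[1mm]
\mathcal B_h^0={}&-m^2\Big[2\chi+2\rho x^2\chi'+2r+\frac{r^2}2\Big]-\frac{d+1+\chi}\rho-2x^2c+\Big(x-\frac32x^2\Big)\chi' .
\end{aligned}\tag{3.5}
$$

The terms of order $\rho$ in (3.5) are ultraviolet finite, so we are free to choose them. We have kept the terms of the expansion proportional to $c\chi'$ and $m^2\chi'$, which matter in Section 4. The term in $\chi''$ is added to simplify the next step.

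The function $\Omega_0$ can be integrated over all $\tau>0$. Integration by parts replaces $c\,\varphi(\tau)$ by $2\varphi'-2m^2\varphi$, so only three structures survive:

$$
2\int\rho\,d\rho\,dx\,d\tau\;\Omega_0=Z_\Theta\Theta+Z_SS+Z_\Pi\Pi .
$$

Define

$$
\mu=m^2x^2+M^2(1-x),\qquad S_n=(4\pi)^{-d/2}\,\Gamma(n+1-\tfrac d2)\,m^{d-2-2n}.
$$

The remaining elementary integrals give

$$
\begin{aligned}
Z_\Theta&=S_0\Big[\frac{9-7d}{d-1}-\frac2{d-3}\Big]-\frac{2}{(4\pi)^{d/2}}\int_0^1dx\Big[2m^2\,\Gamma(2-\tfrac d2)\,\mu^{\frac d2-2}+\Gamma(1-\tfrac d2)\,\mu^{\frac d2-1}\Big],\\
Z_S&=-(2d+6+r)S_0+r\Delta,\\
Z_\Pi&=S_1\Big[\frac{4d}{d-2}-\frac4{d-3}+\frac{2-11d}{2(d-1)}\Big]+\frac1{16\pi^2}\Big[\frac53-\int_0^1dx\Big((2x-3x^2)\ln\mu+\frac{4m^2x^2}\mu\Big)\Big],
\end{aligned}\tag{3.6}
$$

where terms of order $\epsilon$ are omitted in $Z_\Pi$. In $Z_S$, the photon contributes $-2dS_0$. The Higgs contribution is a total derivative, since with $\nu=d/2-1$

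$$
\nu m^2\Big(2r+\frac{r^2}2-4x^2\Big)\mu^{\nu-1}-(d+1)\mu^\nu=-\frac{d}{dx}\Big[\Big(3x+\frac r2\Big)\mu^\nu\Big].
$$

Next we separate the divergences of the one-loop integrals:

$$
S=S_0+\tilde S,\qquad G=S_0+2S_1f+\tilde G,\qquad\tilde\Theta=\operatorname{tr}\tilde G-\tilde S .
$$

The tilded quantities are finite at $d=4$ and of order $f^2$. Equation (3.1) becomes

$$
[\mathcal L_{\rm loc}]_4=e^2\Big[\Big(dS_0-\frac{4(d-1)}rS_0-2\Delta\Big)\Theta+\big((2d+6+r)S_0-r\Delta\big)S+3S_1\Pi\Big]_4+\mathcal L_{\rm prod},\tag{3.7}
$$

where

$$
\mathcal L_{\rm prod}=e^2\Big[\Big(\frac12-\frac2r\Big)\tilde\Theta^2+2\tilde\Theta\tilde S+\frac{9+r}2\tilde S^2+\frac12\operatorname{tr}\tilde G^2-\operatorname{tr}\tilde G\tilde G^T\Big].\tag{3.8}
$$

We now combine (3.6) and (3.7), one structure at a time.

**(i) The coefficient of $S$** cancels for every $d$ and $r$. This is a check on the calculation, since no counterterm could absorb it.

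**(ii) The coefficient of $\Theta$** is

$$
\delta m^2=e^2\Big[Z_\Theta+dS_0-\frac{4(d-1)}rS_0-2\Delta\Big].\tag{3.9}
$$

This is exactly the shift of the pole mass. Indeed, for $p^2=-m^2$ and a transverse polarization $\varepsilon$, the exchange diagrams of (2.2) give the self-energy

$$
-e^2\int\frac{d^dl}{(2\pi)^d}\,\frac1{(p+l)^2+m^2}\left[\frac{(2p+l)^2+4(d-2)|\varepsilon\cdot l|^2+4l^2}{l^2}+\frac{4m^2+4|\varepsilon\cdot l|^2}{l^2+M^2}\right].\tag{3.10}
$$

In Schwinger parameters, the photon and Higgs parts of (3.10) become $(4-\frac92d)/\rho+m^2(4-4x+5x^2)$ and $-4m^2-2/\rho$. These are the integrands of $Z_\Theta$. The contact and tadpole diagrams supply the other terms of (3.9). Writing (2.6) in terms of the pole mass produces $-\delta m^2\Theta$ and so removes this structure completely.

**(iii) The coefficient of $\Pi$** is finite. The factor multiplying $S_1\simeq1/(16\pi^2\epsilon)$ in $Z_\Pi+3S_1$ equals $-5\epsilon+O(\epsilon^2)$. Integrating the logarithm by parts, we find that the coefficient is $-a$, with

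$$
a=\frac{5\alpha}{6\pi}+\frac\alpha{4\pi}\int_0^1dx\;\frac{x^2\big[2x^2-(2+r)x+4+r\big]}{x^2+r(1-x)}.\tag{3.11}
$$

By the remark after (2.6), $a$ plays the role of the anomaly $(g-2)/2$. Its photon part reproduces the known value $g-2=5\alpha/3\pi$ [14]. It tends to $7\alpha/4\pi$ as $r\to0$ and to $11\alpha/12\pi$ as $r\to\infty$.

Finally, choose a smooth weight $w(T_1/T_2)$ such that

$$
w(q)+w(1/q)=1,\qquad w(q)=1\ \text{ for }q\le\tfrac12,\tag{3.12}
$$

and set $w=0$ for $T_2\le0$. Since $\Omega$ is symmetric in $T_1$ and $T_2$, it can be replaced by $2w\Omega$. Adding and subtracting $\Omega_0$, we obtain the renormalized two-loop Lagrangian

$$
\boxed{\;\mathcal L^{(2)}=2e^2\int_0^\infty\!\rho\,d\rho\int_0^1\!dx\int_0^\infty\!d\tau\,\big[w\,\Omega-\Omega_0\big]_4-a\,[\Pi]_4+\mathcal L_{\rm prod}\;}\tag{3.13}
$$

Everything here is evaluated at $d=4$, and the result does not depend on the choice of $w$. The integrand is $O(1/\rho)$ as $\rho\to0$, which is integrable with the measure $\rho\,d\rho$. There is no infrared divergence, since $\Omega=O(\sigma^{-2})$ at large $\sigma$.

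### 3.3 Self-dual fields

Let $\omega_1=\omega_2=\omega$ and $r\to0$, keeping the tadpole term proportional to $1/r$. Since (3.13) involves only $d=4$, we may continue $f^2=\omega^2$ to all $d$ directions, as in [15]. We set $\omega=1$ in intermediate steps.

The $\sigma$ integrals in (3.2) are now elementary. The only terms that do not factorize are

$$
-\frac2\nu\,\chi(T)\,(s_1s_2)^{-\nu}\Big[\frac{\cosh(T_1-T_2)}{\sinh^2T}+\frac{m^2}{\sinh T}\Big]e^{-m^2T}.
$$

We remove the factor $m^2$ by integrating $\frac12(\partial_{T_1}+\partial_{T_2})$ by parts. The integral of $\Omega$ becomes

$$
\begin{aligned}
\int dT_1dT_2\,e^{-m^2T}k(T_1)k(T_2)\Big\{&\frac{\chi(T)}2+4C(T_1-T_2)-4dC_1C_2-2C_1-2C_2\\
&+\Big(16-\frac{8d}\nu\Big)s_1s_2\cosh T+\frac4\nu\,\frac{\chi(T)s_1^2s_2^2}{\sinh^2T}\Big\}.
\end{aligned}\tag{3.14}
$$

Call the integral of the last term $X$, and write $G=S+\eta+fP$ with scalar $\eta$ and $P$. In this limit (3.9) gives $\delta m^2=e^2S_0[d-5-4(d-1)/r]$. Adding (3.1), we find, up to a constant,

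$$
\begin{aligned}
\frac{\mathcal L^{(2)}_{\rm bare}-\delta m^2\Theta}{e^2}={}&\frac{(d-1)(d-5)}2\tilde S^2+(d^2-7d+4)\tilde S\eta+(4-2d)S_0\eta\\
&+\Big[\frac{(d-4)^2}2-\frac{4d}{d-2}\Big]\eta^2+\frac{2d(d-4)}{d-2}P^2+X-\frac2r\tilde\Theta^2 .
\end{aligned}\tag{3.15}
$$

The $T$-derivatives of $e^{-m^2T}\sinh^\epsilon T$ and $e^{-m^2T}\sinh^{\epsilon-1}T\cosh T$ integrate to zero. This gives

$$
P=\frac{2(\epsilon-1)m^2}{m^4-\epsilon^2}\,S,\qquad\eta=\frac{\epsilon P}{m^2}.\tag{3.16}
$$

The order $\omega^2$ provides a further check. There the terms $S_0\eta$, $P^2$ and $X$ have poles with coefficients $8$, $-32$ and $6$, in units of $e^2\omega^2/((4\pi)^4\epsilon)$. Charge renormalization requires their sum to be $-\frac12$ times the two-loop coefficient of the beta function. For $SU(2)$ with one real adjoint scalar that coefficient is $\frac{136}3-\frac{28}3=36$ [16], in agreement with the sum $-18$.

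For the finite part we restore $\omega$ and use the function of [6],

$$
\xi(z)=-z\Big(\psi(z)-\ln z+\frac1{2z}\Big),\qquad z=\frac{m^2}{2\omega}.
$$

At $d=4$,

$$
\tilde S=-\frac{2\omega\xi}{(4\pi)^2},\qquad\eta=\frac{\omega}{(4\pi)^2z},\qquad[X]_4=\frac{\omega^2}{(4\pi)^4}\Big(12\xi'+\frac8{z^2}\Big).\tag{3.17}
$$

By (3.16), the terms $\tilde S\eta$, $S_0\eta$ and $P^2$ contribute $-16$, $-8$ and $64$ times $\omega^2\tilde S/(16\pi^2m^2)$. The $\eta^2$ term cancels the last term of $[X]_4$. Hence, up to terms that vanish as $r\to0$,

$$
\boxed{\;\mathcal L^{(2)}=\frac{\alpha\,\omega^2}{(4\pi)^3}\left[12\,\xi'(z)-6\,\xi^2(z)-\frac{40}z\,\xi(z)-\frac8r\Big(3\xi(z)-\frac2z\Big)^2\right]\;}\tag{3.18}
$$

In weak fields the bracket starts with $-(\frac{35}8+\frac{49}{2r})/z^2$. This is the two-loop low-energy vertex for four photons of equal helicity.

## 4 Production of massive spin-1 pairs

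Let $E>0$ and $B\ge0$ be the fields in the frame where they are parallel. The Minkowskian Lagrangian is $\mathcal L_{\rm M}=-\mathcal L$, evaluated at $\omega_1=-ieE\,e^{i0}$ and $\omega_2=eB$. No zero of $\mathcal N$ is crossed in this continuation. In fact,

$$
\frac{\mathcal N}{\sigma s_1s_2}=\omega_1\Big(\coth\omega_1T_1+\coth\omega_1T_2+\frac1{\omega_1\sigma}\Big),
$$

and each term in the bracket has positive real part when $\operatorname{Re}\omega_1>0$.

We use units in which $eE=1$, and define

$$
\kappa=\frac{m^2}{eE},\qquad\beta=\frac BE .
$$

We study $\kappa\to\infty$ at fixed $\beta$ and $r$. The contours pass above the poles, so each pole contributes $\pi$ times its residue to $\operatorname{Im}\mathcal L_{\rm M}$. The first pole of (2.6) gives

$$
I_1=\frac{\chi(\pi)\,e^{-\pi\kappa}}{16\pi^2s_B(\pi)},\qquad s_B(T)=\frac{\sinh\beta T}\beta,\qquad\chi(\pi)=1+2\cosh2\pi\beta .\tag{4.1}
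$$

The last two terms of (3.13) are immediate. The term $-a[\Pi]_4$ contributes $a\pi I_1\chi'(\pi)/\chi(\pi)$. In $\mathcal L_{\rm prod}$, each factor has a real part of order $1/\kappa$ and an imaginary part of order $e^{-\pi\kappa}$, so this term contributes $O(\alpha I_1/\kappa)$.

### 4.1 The first pole of the two-loop integrand

Write $t=T_1$. The eigenvalues of $\mathcal N$ in the electric and magnetic planes are

$$
\mathcal N_E=\sin t\sin T_2+\sigma\sin T,\qquad\mathcal N_B=s_B(t)s_B(T_2)+\sigma s_B(T).
$$

The zeros of $\mathcal N_E$ with $t,T_2<\pi$ have $T>\pi$, and all other zeros have $T>2\pi$. On the support of $w$, the condition $t>3\pi/4$ implies $T>9\pi/8$. Up to contributions exponentially smaller than $I_1$, we therefore need only the first zero, with $t\le3\pi/4$.

Define $\lambda$ and $y$ by

$$
\lambda e^{-iy}=\sigma+e^{-it}\sin t .
$$

Then $\mathcal N_E=\lambda\sin(T-y)$, so the zero lies at $T=\pi+y$. The first term of (3.13) contributes

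$$
2\pi e^2\int_0^\infty dt\int_t^\infty d\rho\;\Big(\operatorname*{Res}_{T=\pi+y}w\Omega-\operatorname*{Res}_{\tau=\pi}\Omega_0\Big),\tag{4.2}
$$

where the first residue is kept only for $t\le3\pi/4$.

In this range $\lambda$ is comparable to $\rho$, and $y$ is comparable to $t^2/\rho$, uniformly in $\rho\ge t$. We have $\lambda^2=\sigma^2+\sigma\sin2t+\sin^2t$ and $\sin y=\sin^2t/\lambda$. Expanding these relations and $\mathcal N_B$ at the pole gives

$$
\frac{\lambda^2}{\rho^2}=1-\frac{4t^3}{3\rho},\qquad\frac{\rho\,y}{\sin^2t}=1+\frac{2t^3}{3\rho},\qquad\frac{\mathcal N_B}{\rho\,s_B(\pi)}=1+\frac{2\beta^2t^3}{3\rho},\tag{4.3}
$$

each with an error $O(t^4/\rho+t^4/\rho^2)$. Likewise, $\partial_{T_2}\ln\mathcal N_B=s_B'(\pi)/s_B(\pi)+O(t^3/\rho)$.

Let $u=\kappa t^2/\rho$, and omit the common factor $(4\pi)^{-4}e^{-\pi\kappa}$. We may discard anything bounded by a multiple of

$$
\mathcal E=\frac{t^2}{\rho^2}\Big(1+\frac1\rho\Big)e^{-c_0u},\qquad c_0>0,\qquad\text{because}\qquad\int_0^{3\pi/4}\!dt\int_t^\infty\!d\rho\;\mathcal E=O(1/\kappa).\tag{4.4}
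$$

Powers of $u$ are absorbed by decreasing $c_0$.

The shifts $T-\tau$, $T_2-\tau$ and $T_1$ are all $O(t)$, and $\Omega_0$ was obtained by expanding in them. Together with (4.3), this disposes of most terms in (3.3).

- **Terms containing $s(T)$.** Their residues are $O(\rho^{-3}e^{-c_0u})$, because at the double pole $\kappa$ is always multiplied by $\sin T=O(t^2/\rho)$. They are reproduced by $\Omega_0$ with relative error $O(t^2)$. The omitted term $\operatorname{tr}[f\coth(f\tau)C']$ and the added term $\chi''$ have no pole of their own, and contribute $O(\mathcal E)$.
- **The term containing $\sinh2fT$.** Its residue is $O(t\rho^{-3}e^{-c_0u})$, and it is reproduced with relative error $O(t)$.
- **The Higgs term proportional to $m^2$.** Its residue is $O(\kappa\rho^{-2}e^{-c_0u-r\kappa\sigma})$, and it is reproduced with relative error $O(t^2)$. The exponent is bounded below by a multiple of $\kappa\rho$, so the mismatch is again $O(\mathcal E)$.

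Only the term $-\chi(T)\,\sigma\operatorname{tr}[\cosh f(T_1-T_2)/\mathcal N]$ remains. Its exact residue is

$$
-\frac{2\sigma e^{-\kappa y}}{\lambda^2\mathcal N_B}\Big[\big(\kappa\chi-\chi'+\chi\,\partial_{T_2}\ln\mathcal N_B\big)\cos(2t-y)-\chi\sin(2t-y)-\frac{\lambda\chi}{\mathcal N_B}\cosh\beta(\pi+y-2t)\Big],\tag{4.5}
$$

with $\chi$ evaluated at $\pi+y$. Its counterpart in $\Omega_0$ comes from $-(1-x)\,c\,(\chi+\rho x^2\chi')$. We subtract the two, using (4.3), $\sigma=\rho-t$ and $\kappa t^3/\rho=ut$. Up to $O(\mathcal E)$, the integrand of (4.2) is then

$$
-\frac{2\chi(\pi)}{\rho^2s_B(\pi)}\Big\{\kappa\Big[w\cos2t\;e^{-\kappa\sin^2t/\rho}-e^{-u}\Big]+t\,e^{-u}\Big[2\beta^2-2+\frac{16-2\beta^2}3u-u^2\Big]\Big\}.\tag{4.6}
$$

Here $w$ can be evaluated at $T_2=\pi-t$, since it varies only where $t$ is of order one. For $t>3\pi/4$ only $\Omega_0$ is present. Its term $\kappa\rho^{-2}e^{-u}$ is the one shown in (4.6), and its other terms integrate to $O(1/\kappa)$.

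### 4.2 The rate

Integrate the first bracket in (4.6) over $\rho$. Extending the lower limit to zero changes the double integral by $O(1/\kappa)$. By (3.12) and the symmetry $t\to\pi-t$, the weight can then be replaced by a step at $t=\pi/2$. We obtain

$$
\int_0^{\pi/2}dt\,\Big(\frac{\cos2t}{\sin^2t}-\frac1{t^2}\Big)-\int_{\pi/2}^\infty\frac{dt}{t^2}=-\pi .\tag{4.7}
$$

For the second bracket we change variables from $\rho$ to $u$:

$$
\int_0^{3\pi/4}\frac{dt}{\kappa t}\int_0^{\kappa t}du\,e^{-u}\Big[2\beta^2-2+\frac{16-2\beta^2}3u-u^2\Big]=\frac43(1+\beta^2)\frac{\ln\kappa}\kappa+O(1/\kappa).\tag{4.8}
$$

The prefactors in (4.2) and (4.6) combine to $-\alpha I_1$. Adding (4.1) and the contribution of $a$, and restoring units, we arrive at

$$
\boxed{\begin{aligned}
\operatorname{Im}\mathcal L_{\rm M}=\frac{e^2EB\;e^{-\pi\kappa}}{16\pi^2\sinh\pi\beta}\bigg\{&(1+2\cosh2\pi\beta)\Big[1+\pi\alpha-\frac{4\alpha}3(1+\beta^2)\frac{\ln\kappa}\kappa\Big]\\
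&+4\pi a\,\beta\sinh2\pi\beta+O(\alpha/\kappa)\bigg\}
\end{aligned}}\tag{4.9}
$$

This holds through order $\alpha$ and up to higher exponentials, with $a$ given by (3.11). Setting $B=0$ in $\mathcal P_{\rm pair}=2\operatorname{Im}\mathcal L_{\rm M}$ gives (1.1).

The term $\pi\alpha$ comes from $t\sim1/eE$ and $\sigma\sim m^2/(eE)^2$, that is, from photons stretched across the circular instanton of [5]. Such photons resolve neither the spin nor the Higgs sector. The factor of three between the vector and scalar rates in a weak electric field therefore survives at two loops.

A magnetic field distinguishes the three polarizations, and the correction then ceases to be universal. At $\beta\gg1$, for instance, the leading relative correction is $\pi\alpha+2\pi a\beta$, which depends on the Higgs mass.

The photon-reducible diagram of [17] is proportional to $(\partial\mathcal L^{(1)}/\partial F_{\mu\nu})^2$. If included, it changes the rate by a relative amount $O(\alpha/\kappa)$, so (4.9) is unaffected.

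## 5 Conclusions

We have extended the effective Lagrangian and the pair production rate of a massive charged vector boson from one loop to two. The Lagrangian (3.13) holds for constant fields below the magnetic instability threshold and for any nonzero Higgs mass. It becomes the closed expression (3.18) for self-dual fields and a light Higgs boson.

The calculation passes four checks:

- the spurious scalar structure cancels in any dimension;
- the mass counterterm equals the on-shell self-energy;
- the known photon contribution to $g-2$ is recovered;
- the two-loop beta function is reproduced.

The imaginary part (4.9) shows that the enhancement $1+\pi\alpha$ of [4, 5] extends to spin 1. It also gives the leading logarithmic and spin-dependent corrections to that factor.

We have evaluated only the first exponential, although (3.13) contains all of them. The electroweak theory requires additional diagrams with the $Z$ boson and the fermions. It would also be interesting to derive (3.2) from the BRST model of [8] alone, by including the Higgs field among the backgrounds of the spinning particle.

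## A Worldline integrals

Let $c_a=f\coth fT_a$ and $E_a=e^{2fT_a}$. From (2.4), the kernels with a derivative at either end are

$$
D_\mu K=-\tfrac12\big[(c_a+f)u\big]_\mu K,\qquad KD_\mu=-\tfrac12\big[(c_a-f)u\big]_\mu K .
$$

The Schwinger phases of the two charged lines cancel. Together with the neutral line $(4\pi\sigma)^{-d/2}e^{-u^2/4\sigma}$, these lines form a Gaussian in $u$ of total weight $(4\pi)^{-d}\det^{-1/2}\mathcal N$. Acting with $-\partial_\mu\partial_\nu$ on the neutral line produces the matrix $Y=1/2\sigma-uu^T/4\sigma^2$. The averages we need are

$$
\langle uu^T\rangle=\frac{2\sigma s_1s_2}{\mathcal N},\qquad\langle Y\rangle=\frac{s(T)}{2\mathcal N}.\tag{A.1}
$$

Each exchange diagram is $-\frac12$ times a trace over two vertices and two charged propagators. We quote the results in units of $e^2$.

**Photon exchange.** The photon has a convective vertex $ie(b\cdot D+D\cdot b)$ and a Pauli vertex $2ie(\partial_\mu b_\nu-\partial_\nu b_\mu)$.

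The convective vertex acts on all charged fields, whose sum gives the factor $\operatorname{tr}E_1E_2+1-2=\chi(T)$. Two such vertices give

$$
\frac{\chi(T)}2\Big\langle-\frac12\operatorname{tr}(c_1+c_2)+\frac14u\cdot\big[(c_1-c_2)^2+4f^2\big]u\Big\rangle=-\chi(T)\operatorname{tr}\frac{\sigma\cosh f(T_1-T_2)+\frac14s(T)}{\mathcal N},
$$

where we used $c_1+c_2=s(T)/s_1s_2$ and $c_1c_2-f^2=\cosh f(T_1-T_2)/s_1s_2$.

One vertex of each type gives

$$
-\frac1{2\sigma}\big\langle u\cdot(c_2-c_1-2f)(e^{2fT}-e^{-2fT})u\big\rangle=4\operatorname{tr}\frac{fs_1s_2\sinh2fT}{\mathcal N}.
$$

Two Pauli vertices give

$$
2\big\langle2\operatorname{tr}YE_1E_2^T-\operatorname{tr}YE_1\operatorname{tr}E_2-\operatorname{tr}YE_2\operatorname{tr}E_1\big\rangle .
$$

By (A.1), these three expressions add up to $\mathcal B_\gamma$.

**Higgs exchange.** The vertex without derivatives is $2emh$ for $W_\mu$ and the ghosts, and $(2+r)emh$ for $W_5$. It gives

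$$
-\tfrac12m^2\big[4(\operatorname{tr}E_1E_2-2)+(2+r)^2\big].
$$

The vertex $2ie\,\partial_\mu h\,(\bar W_\mu W_5-\bar W_5W_\mu)$ gives $-2\langle\operatorname{tr}Y(E_1+E_2)\rangle$. There is no cross term, because the propagators do not mix $W_\mu$ with $W_5$. The sum is $\mathcal B_h$.

**Neutral ghost exchange.** Let $\Delta_0=(-\partial^2)^{-1}$, and let $S(x,y)$ be the kernel of $\hat S=(-D^2+m^2)^{-1}$. By (2.3), this diagram is

$$
-e^2\operatorname{Tr}\big[\hat S\,\Phi\,\Delta_0\,\partial_\mu\bar W_\mu\big]+\text{c.c.}
$$

For constant $f$ one has $D_\nu(-D^2+m^2-2f)^{-1}_{\nu\mu}=\hat SD_\mu$. Therefore $\langle\Phi(x)\bar W_\mu(y)\rangle=(\hat SD_\mu)(x,y)$, and the two conjugate terms combine into

$$
e^2\int d^dy\;\partial^y_\mu\big[S(x,y)S(y,x)\big]\,\partial^x_\mu\Delta_0(x-y)=-e^2S^2 ,
$$

which is the value used in Section 3.1.

## References

[1] J. Schwinger, Phys. Rev. 82 (1951) 664.

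[2] V. I. Ritus, Sov. Phys. JETP 42 (1975) 774; 46 (1977) 423.

[3] M. Reuter, M. G. Schmidt and C. Schubert, arXiv:hep-th/9610191; B. Körs and M. G. Schmidt, arXiv:hep-th/9803144.

[4] S. L. Lebedev and V. I. Ritus, Sov. Phys. JETP 59 (1984) 237.

[5] I. K. Affleck, O. Alvarez and N. S. Manton, Nucl. Phys. B 197 (1982) 509.

[6] G. V. Dunne and C. Schubert, arXiv:hep-th/0205004 and arXiv:hep-th/0205005.

[7] V. S. Vanyashin and M. V. Terent'ev, Sov. Phys. JETP 21 (1965) 375.

[8] F. Bastianelli, F. Fecit and A. Miccichè, *Pair production of massive charged vector bosons from the worldline*, arXiv:2507.15943.

[9] H.-T. Sato, M. G. Schmidt and C. Zahlten, arXiv:hep-th/0003070.

[10] J. M. Pawlowski, M. G. Schmidt and J.-H. Zhang, arXiv:0812.0008.

[11] I. L. Buchbinder, A. Yu. Petrov and A. A. Tseytlin, Nucl. Phys. B 621 (2002) 179.

[12] H. Georgi and S. L. Glashow, Phys. Rev. Lett. 28 (1972) 1494.

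[13] K. Fujikawa, Phys. Rev. D 7 (1973) 393.

[14] W. A. Bardeen, R. Gastmans and B. Lautrup, Nucl. Phys. B 46 (1972) 319.

[15] G. V. Dunne, JHEP 02 (2004) 013.

[16] D. R. T. Jones, Phys. Rev. D 25 (1982) 581.

[17] H. Gies and F. Karbstein, arXiv:1612.07251.
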